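\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fdim}{\operatorname{flat\,dim}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\vf}{\varphi}

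\begin{document}

\title[A short proof of a freeness criterion]{A short proof of a freeness criterion\\ for complexes with derived actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brochard, Iyengar, and Khare proved a freeness criterion for complexes with a derived action of a local algebra whose closed fiber is a complete intersection. We deduce it from one elementary lemma about cycles, applied twice. We also give elementary proofs of their description of such complexes and of their criterion for strict actions.
\end{abstract}

\maketitle

\section{Introduction}

The patching method of Calegari and Geraghty~\cite{CG}, in the form given by Khare and Thorne~\cite{KT}, uses an infinite tower of complexes to prove that the lowest homology of a complex is free over a ring acting on it up to homotopy. For modules, Brochard's proof of de Smit's conjecture~\cite{B17} shows that a single level of the tower is enough. Brochard, Iyengar, and Khare~\cite{BIK25} ask whether this is also so for complexes.

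\begin{question}
\label{qu:main}
Let $A\to B$ be a map of commutative noetherian local rings, and $F$ a complex of finite free $A$-modules, concentrated in degrees $0,\dots,p$, with $\hh_0(F)\ne0$. Suppose given a map of $A$-algebras $B\to\End_{\dcat A}(F)$, and suppose that
\[
p\le \edim A-\edim B\,.
\]
Must $\hh_0(F)$ be free over $B$?
\end{question}

Their principal result on this question is the following one, \cite[Theorem~1.3]{BIK25}; see also the survey \cite[\S2]{I25}. The purpose of this note is to give a short proof of it.

\begin{theorem}
\label{th:main-ci}
The answer to Question~\ref{qu:main} is yes if the closed fiber $B/\fm_AB$ is a complete intersection, as is the case whenever $A\to B$ is surjective.
\end{theorem}

The proof in \cite{BIK25}, which is the only one we know of, first computes the Betti numbers of $F$ from a structure theorem for graded modules over a non-commutative Weyl algebra. It then invokes Brochard's freeness criterion for balanced modules~\cite[4.12]{B23}. The proof in Section~\ref{se:ci} uses neither result, and computes no Betti numbers. It rests on Lemma~\ref{le:cycles}: if an independent sequence $\bs x$ of length $c$ acts null-homotopically on a complex $X$ that vanishes above degree $c$, then every cycle of positive degree is a boundary modulo $\bs xX$. We apply this to a quotient of $F$, and then to a Koszul complex with coefficients in $\hh_0(F)$. Nakayama's lemma does the rest.

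The induction that proves Lemma~\ref{le:cycles} is modeled on those of Brochard in \cite[Lemma~2.1]{B17} and \cite[Corollary~3.3]{B23}. It is run here on composites of homotopies, which appear also in the proof of \cite[Theorem~6.1]{BIK25}. Our contribution is the observation that in this form it takes a few lines, replaces both halves of the earlier proof, and leads directly to freeness over $B$.

The finer conclusions of \cite[Theorem~6.1]{BIK25} are recovered in Section~\ref{se:structure}, again without the Weyl algebra. They lead quickly to the other main result of that work, \cite[Theorem~1.2]{BIK25}, which we prove in Section~\ref{se:strict}.

\begin{theorem}
\label{th:main-strict}
If the complex $F$ in Question~\ref{qu:main} is isomorphic in $\dcat A$ to a complex of $B$-modules, then its homology is a free $B$-module concentrated in degree zero, and $A\to B$ is an exceptional complete intersection.
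\end{theorem}

The original proof uses a version of Nagata's theorem for differential graded modules, and J{\o}rgensen's amplitude inequality. Neither is needed here. We do not settle Question~\ref{qu:main} in general.

\section{Preliminaries}

Rings are commutative and local rings are noetherian. The maximal ideal of a local ring $A$ is denoted $\fm_A$, and its residue field $k_A$. All differentials are denoted $d$.

\subsection*{Minimal complexes and derived actions}
A \emph{finite free complex} is a bounded complex of finite free modules. Such a complex $F$ over a local ring $A$ is \emph{minimal} if $dF\subseteq\fm_AF$. Every finite free complex is the direct sum of a minimal one and a contractible one, so in Question~\ref{qu:main} one may assume $F$ is minimal. The rank of $F_i$ is then the Betti number $\beta^A_i(F)=\rank_{k_A}\Tor^A_i(k_A,F)$. For a finite module, $\beta_0$ is the minimal number of generators.

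The ring $\End_{\dcat A}(F)$ consists of the homotopy classes of chain maps $F\to F$. A map of $A$-algebras $B\to\End_{\dcat A}(F)$ is called a \emph{derived action}; it extends the $A$-action on $\hh_0(F)$ to a $B$-action. In Question~\ref{qu:main} one has $\fm_A\hh_0(F)\ne\hh_0(F)$, by Nakayama's lemma, and hence $\fm_AB\subseteq\fm_B$.

\subsection*{Koszul complexes}
We say that an element $x$ is \emph{null-homotopic} on a complex $X$ if $x\id_X$ is homotopic to zero. Every element of the ideal $(\bs x)$ is null-homotopic on the Koszul complex $K(\bs x)$, and this complex is self-dual. A sequence $\bs x$ in the maximal ideal of a local ring is regular if and only if $\hh_i(K(\bs x))=0$ for $i\ge1$. See \cite[1.6.5, 1.6.10, 1.6.19]{BH}.

\subsection*{Independent sequences}
Let $N$ be a module over a ring $R$. Following Lech and Hanes, see \cite[Definition~2.1]{B23}, a sequence $\bs x=x_1,\dots,x_c$ in $R$ is \emph{$N$-independent} if
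\[
\sum_{j=1}^c x_jv_j=0 \quad\text{with } v_j\in N \qquad\text{implies}\qquad v_j\in\bs xN\quad\text{for all } j\,.
\]
A sequence is independent on a direct sum if and only if it is so on each summand. A minimal generating set for the maximal ideal of a local ring is independent on the ring, hence on every free module.

\subsection*{Complete intersections}
Let $B$ be a local ring. By Cohen's structure theorem, its completion $\widehat B$ is a quotient of a regular local ring $Q$ of dimension $\edim B$. Adjoining variables, one can also give $Q$ any larger dimension.

When a quotient $Q/J$ of a regular local ring is a complete intersection, $J$ is generated by a regular sequence \cite[Theorem~2.3.3]{BH}, so by at most $\dim Q$ elements. Given an ideal $I$ of $B$, take $\dim Q=\edim B$ and let $J$ be the preimage of $I\widehat B$. As completion preserves the minimal number of generators, one gets the known bound
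\begin{equation}
\label{eq:ci-bound}
\beta^B_0(I)\le\edim B\qquad\text{if $B/I$ is a complete intersection.}
\end{equation}

For any local map $\vf\colon A\to B$, the induced map $A\to\widehat B$ has a \emph{Cohen factorization} $A\to A'\to\widehat B$: the first map is a flat local map of local rings with $A'/\fm_AA'$ regular, and the second is surjective \cite[Theorem~1.1]{AFH}. One calls $\vf$ an \emph{exceptional complete intersection} if, for some such factorization, the kernel of $A'\to\widehat B$ is generated by a regular sequence that is part of a minimal generating set for $\fm_{A'}$; see \cite{BIK23}. These notions are needed only in Section~\ref{se:strict}.

\section{The complete intersection case}
\label{se:ci}

This section contains the proof of the following statement.

\begin{theorem}
\label{th:free}
In the setting of Question~\ref{qu:main}, if also $p\le\edim A-\beta^B_0(\fm_AB)$, then the $B$-module $\hh_0(F)$ is free.
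\end{theorem}

By \eqref{eq:ci-bound}, the extra hypothesis holds when $B/\fm_AB$ is a complete intersection, so this contains Theorem~\ref{th:main-ci}. The proof is given after two lemmas.

\begin{lemma}
\label{le:cycles}
Let $\bs x=x_1,\dots,x_c$ be elements in a ring $R$, and $X$ an $R$-complex with $X_i=0$ for $i>c$. Suppose that $\bs x$ is $X_i$-independent for each $i$, and that each $x_j$ is null-homotopic on $X$. Then every cycle of positive degree lies in $\bs xX+dX$.
\end{lemma}

\begin{proof}
Choose homotopies $h_j$ with $dh_j+h_jd=x_j\id_X$. Let $z_0$ be a cycle of positive degree, and set $z_r=h_rz_{r-1}$ for $1\le r\le c$. Since $dz_r=x_rz_{r-1}-h_rdz_{r-1}$, induction on $r$ gives
\[
dz_r\in x_rz_{r-1}+(x_1,\dots,x_{r-1})X\,.
\]
Suppose $z_r=\sum_jx_jv_j+dw$. Then also $dz_r=\sum_jx_jdv_j$. Subtracting the two expressions for $dz_r$ yields a relation on $\bs x$ in which the coefficient of $x_r$ is $z_{r-1}-dv_r$. By independence this coefficient is in $\bs xX$. Thus if $z_r$ is in $\bs xX+dX$, so is $z_{r-1}$. Since $z_c=0$ for degree reasons, it follows that $z_0$ is in $\bs xX+dX$.
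\end{proof}

Here is the first application; compare \cite[Theorems~1.1 and~1.2]{B23}.

\begin{lemma}
\label{le:relations}
Let $R$ be a local ring, $P$ a finite $R$-module, and $L\subseteq\fm_RP$ a submodule. If $\bs u=u_1,\dots,u_q$ is a $(P/L)$-independent sequence in $\fm_R$ with $q\ge\edim R$, then $L\subseteq\bs uP$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on a sequence of $q$ elements generating $\fm_R$. Each $u_j$ is null-homotopic on $K$, so Lemma~\ref{le:cycles} applies to $\bs u$ and $K\otimes_RP/L$. Any $\lambda\in L$ is in $\fm_RP$, so $\lambda=dv$ with $v\in K_1\otimes_RP$. The image of $v$ in $K\otimes_RP/L$ is a cycle of degree one, and therefore
\[
v\in\bs u(K_1\otimes_RP)+d(K_2\otimes_RP)+K_1\otimes_RL\,.
\]
Applying $d$ gives $\lambda\in\bs uP+\fm_RL$. By Nakayama's lemma, the image of $L$ in $P/\bs uP$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
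Assume, as we may, that $F$ is minimal. Set $M=\hh_0(F)$ and $q=\edim A-p$; by hypothesis, $q\ge\edim B$ and $q\ge\beta_0^B(\fm_AB)$. As $B$ is local, every generating set for $\fm_AB$ contains a minimal one. So, as in \cite{BIK25}, a minimal generating set for $\fm_A$ can be divided into two parts
\[
\bs x=x_1,\dots,x_p\quad\text{and}\quad\bs u=u_1,\dots,u_q\qquad\text{with}\quad \bs uB=\fm_AB\,.
\]

Write $x_i=\sum_ju_jb_{ij}$ in $B$, and represent the action of $b_{ij}$ by a chain map $g_{ij}\colon F\to F$. Then $x_i\id_F$ is homotopic to $\sum_ju_jg_{ij}$, so $x_i$ is null-homotopic on $F/\bs uF$. This is a complex of free modules over the local ring $A/\bs uA$, whose maximal ideal is minimally generated by $\bs x$. Thus Lemma~\ref{le:cycles} applies to it. Since $dF_2\subseteq\fm_AF_1$, the conclusion in degree one reads:
\begin{equation}
\label{eq:key}
\text{if $f\in F_1$ and $df\in\bs uF_0$, then $f\in\fm_AF_1$.}
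\end{equation}

It follows that $\bs u$ is $M$-independent. Indeed, a relation $\sum_ju_jm_j=0$ in $M$ lifts to an equality $\sum_ju_jv_j=df$ in $F_0$, and $df\in\fm_A^2F_0$ by \eqref{eq:key} and the minimality of $F$. Since $\bs u$ is linearly independent modulo $\fm_A^2$, each $v_j$ is in $\fm_AF_0$, so each $m_j$ is in $\fm_AM=\bs uM$.

Now write $M=P/L$, where $P$ is a finite free $B$-module and $L\subseteq\fm_BP$. Lift the surjection $F_0\to M$ to an $A$-linear map $\sigma\colon F_0\to P$; then $P=\sigma(F_0)+L$ and $\sigma^{-1}(L)=dF_1$. Lemma~\ref{le:relations}, for the ring $B$, gives
\[
L\subseteq\bs uP=\sigma(\bs uF_0)+\bs uL\,.
\]
Hence any $\lambda\in L$ is congruent modulo $\bs uL$ to $\sigma(v)$ for some $v\in\bs uF_0$. As $\sigma(v)$ is in $L$, one has $v=df$ for some $f\in F_1$, and $f\in\fm_AF_1$ by \eqref{eq:key}. Thus $\sigma(v)\in\fm_A\sigma(dF_1)\subseteq\fm_AL$. This proves $L\subseteq\fm_BL$. By Nakayama's lemma $L=0$, so $M$ is free over $B$.
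\end{proof}

\section{The structure of the complex and of the closed fiber}
\label{se:structure}

Theorem~\ref{th:main-ci} is now proved. We turn to the remaining assertions of \cite[Theorem~6.1]{BIK25}.

\begin{theorem}
\label{th:structure}
Under the hypotheses of Theorem~\ref{th:free}, and with $M=\hh_0(F)$, one has:
\begin{enumerate}[\quad\rm(1)]
\item $\beta^A_i(F)=\binom pi\beta^A_0(F)$ for all $i\ge0$, and $\beta^A_1(M)=p\cdot\beta^A_0(M)$.
\item $B$ is finite over $A$, and $B/\fm_AB$ is an artinian complete intersection.
\item $\pdim_AF=p=\edim A-\beta^B_0(\fm_AB)=\edim A-\edim B$.
\item If $\bs a=a_1,\dots,a_p$ is part of a minimal generating set for $\fm_A$ and maps to zero in $B$, then $F$ is homotopy equivalent to a direct sum of copies of $K(\bs a)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~6.1]{BIK25} the $A$-algebra $B$ is assumed to be finite, which is not needed here. On the other hand, the inequality $p\le\edim A-\edim B$ from Question~\ref{qu:main} is not listed among the hypotheses of that statement. It has to be understood there: it is implied by the conclusion, and without it $A=k$, $B=k[y]/(y^2)$, and $F=k$, for a field $k$, would be a counterexample.
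\end{remark}

The proof uses the characterization of Koszul complexes below, which is \cite[\S6]{BIK25}'s consequence of the theory of the Weyl algebra. The map $\Phi$ in our proof is taken from there, and its injectivity is an argument of Serre~\cite[Chapter~IV, Appendix~I]{Serre}. We get its surjectivity from duality.

\begin{proposition}
\label{pr:koszul}
Let $A$ be a local ring and $\bs x=x_1,\dots,x_p$ part of a minimal generating set for $\fm_A$. Let $F$ be a minimal finite free $A$-complex, concentrated in degrees $0,\dots,p$, on which each $x_j$ is null-homotopic. Then $F\cong K(\bs x)\otimes_AF_0$.
\end{proposition}

\begin{proof}
Set $K=K(\bs x)$. We begin with the following observation.
\begin{itemize}
\item[$(*)$] If a chain map $\alpha\colon K^b\to G$ to a minimal finite free complex is split injective in degree zero, then it is split injective in each degree.
\end{itemize}
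Indeed, suppose that $i\ge1$ and $\alpha_{i-1}$ is split injective, and let $v\in K_i^b$ satisfy $\alpha(v)\in\fm_AG$. Then $\alpha(dv)=d\alpha(v)$ is in $\fm_A^2G$, so $dv$ is in $\fm_A^2K^b$. Since $\bs x$ is linearly independent modulo $\fm_A^2$, the formula for the Koszul differential gives $v\in\fm_AK^b$. Thus $k_A\otimes_A\alpha_i$ is injective, so $\alpha_i$ is split injective.

Choose homotopies $h_j$ with $dh_j+h_jd=x_j\id_F$. These relations and $dF_0=0$ show that
\[
\Phi\colon K\otimes_AF_0\longrightarrow F\,,\qquad e_{j_1}\wedge\dots\wedge e_{j_r}\otimes f\longmapsto h_{j_1}\cdots h_{j_r}(f)\quad(j_1<\dots<j_r)
\]
is a chain map, where $e_1,\dots,e_p$ is the standard basis of $K_1$. By $(*)$ it is split injective in each degree. In particular $\rank F_0\le\rank F_p$. If $F\ne0$ and $F_s$ is its lowest nonzero term, this inequality for $\Sigma^{-s}F$ gives $F_{s+p}\ne0$, so $s=0$. Thus a complex that satisfies the hypotheses and vanishes in degree zero is zero.

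The complex $\Sigma^p\Hom_A(F,A)$ also satisfies the hypotheses. Dualizing its map $\Phi$, and using the self-duality of $K$, one gets a surjective chain map
\[
\Psi\colon F\longrightarrow K\otimes_AF_p\,.
\]
Since $\rank F_0\le\rank F_p$, the surjection $\Psi_0\colon F_0\to F_p$ is bijective. By $(*)$, the composite $\Psi\Phi$ is in each degree a split injection between free modules of equal rank, so it is an isomorphism. Therefore $F\cong(K\otimes_AF_0)\oplus\ker\Psi$ as complexes. The direct summand $\ker\Psi$ inherits the hypotheses and vanishes in degree zero, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Keep the notation of the proof of Theorem~\ref{th:free}; in particular $F$ is minimal.

(1) For the first assertion, apply Proposition~\ref{pr:koszul} to the complex $F/\bs uF$ over $A/\bs uA$. By \eqref{eq:key}, the kernel of $d\colon F_1\to F_0$ is in $\fm_AF_1$, so this map is a minimal presentation of $M$. This gives the second assertion.

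(2) Since $M$ is nonzero and free over $B$, it has $B$ as a direct summand. Hence $B$ is finite over $A$, the ring $B/\bs uB=B/\fm_AB$ is artinian, and $\bs u$ is $B$-independent. By flatness, $\bs u$ is also $\widehat B$-independent. Write $\widehat B=Q/J$ with $Q$ regular local of dimension $q$, and lift $\bs u$ to a sequence $\bs w$ in $Q$. Lemma~\ref{le:relations}, with $R=P=Q$, yields $J\subseteq\bs wQ$, so $Q/\bs wQ\cong B/\bs uB$. Thus $\bs w$ is a system of parameters for $Q$, and hence a regular sequence.

(3) Being $B$-independent and contained in $\fm_B$, the sequence $\bs u$ generates $\fm_AB$ minimally. Thus (2) and \eqref{eq:ci-bound} give $q=\beta^B_0(\fm_AB)\le\edim B\le q$. The equality $\pdim_AF=p$ follows from (1).

(4) Each $a_j$ is null-homotopic on $F$, so Proposition~\ref{pr:koszul} applies.
\end{proof}

\section{The case of a strict action}
\label{se:strict}

We finish with Theorem~\ref{th:main-strict}, in the more general form given in \cite[Theorem~4.1]{BIK25}.

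\begin{theorem}
\label{th:strict}
Let $\vf\colon A\to B$ be a local map of local rings. Suppose $F$ is a complex of $B$-modules whose total homology is finite over $B$, zero in negative degrees, and nonzero in degree zero. If $\fdim_AF\le\edim A-\edim B$, then the homology of $F$ is a free $B$-module concentrated in degree zero, and $\vf$ is an exceptional complete intersection.
\end{theorem}

The reduction to surjective maps is that of \cite{BIK23, BIK25}, and the idea of splitting off $\hh_0(F)$ is from \cite{BIK25}. Proposition~\ref{pr:koszul} takes the place of the differential graded methods.

\begin{proof}
Set $p=\edim A-\edim B$. The hypothesis on flat dimension is used only through its consequence that $\Tor^A_i(k_A,F)=0$ for $i>p$. Truncating, we may assume $F_i=0$ for $i<0$.

Suppose first that $\vf$ is surjective. Its kernel then contains a sequence $\bs x=x_1,\dots,x_p$ that is part of a minimal generating set for $\fm_A$. The minimal free resolution $G$ of $F$ over $A$ is a finite free complex concentrated in degrees $0,\dots,p$. Each $x_j$ annihilates $F$, so it is null-homotopic on $G$. Proposition~\ref{pr:koszul} gives $G\cong K(\bs x)^b$, with $b\ge1$. Since $\ker\vf$ annihilates $\hh_0(F)\cong(A/\bs xA)^b$, it equals $\bs xA$, and $\hh_0(F)$ is free over $B$.

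The surjection $F_0\to\hh_0(F)$ therefore splits, so $F\cong\hh_0(F)\oplus F'$ as $B$-complexes, with $\hh_i(F')=0$ for $i\le0$. The minimal free resolution of $F'$ over $A$ is a direct summand of $G$ and vanishes in degree zero, so it is zero, again by Proposition~\ref{pr:koszul}. Hence $F$, and with it $K(\bs x)$, has homology only in degree zero. Thus $\bs x$ is a regular sequence, and the surjective case is proved.

In general, choose a Cohen factorization $A\to A'\to\widehat B$, and a sequence $\bs t=t_1,\dots,t_r$ in $A'$ lifting a regular system of parameters for $A'/\fm_AA'$. Let $E$ be the minimal free resolution of $k_A$ over $A$. By flatness $A'\otimes_AE$ resolves $A'/\fm_AA'$, on which $\bs t$ is regular, so $E'=K(\bs t)\otimes_AE$ is the minimal free resolution of $k_{A'}$ over $A'$. Comparing ranks in degree one gives $\edim A'=\edim A+r$.

Set $\widehat F=\widehat B\otimes_BF$. Since $\widehat B$ is flat over $B$, the complex $E\otimes_A\widehat F$ has no homology above degree $p$. Hence
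\[
E'\otimes_{A'}\widehat F\cong K(\bs t)\otimes_{A'}(E\otimes_A\widehat F)
\]
has none above degree $p+r=\edim A'-\edim\widehat B$. The surjective case thus applies to $A'\to\widehat B$ and $\widehat F$. It shows that $\vf$ is an exceptional complete intersection, and that $\widehat B\otimes_B\hh_*(F)$ is a free $\widehat B$-module concentrated in degree zero. The assertion about $\hh_*(F)$ follows by faithful flatness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main-strict}]
Apply Theorem~\ref{th:strict} to a complex of $B$-modules isomorphic to $F$ in $\dcat A$. It shows that $A\to B$ is an exceptional complete intersection and that $F$ is a free resolution of $\hh_0(F)$ over $A$. Thus $\fdim_A\hh_0(F)\le p$, and the same theorem shows that $\hh_0(F)$ is free for any $B$-module structure extending its $A$-module structure, in particular for the one given by the derived action.
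\end{proof}

\end{document}
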